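\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathbb N}
\newcommand{\Kc}{K^{\mathrm{cont}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\title{The $p$-adic Calkin Algebra, Kato's Residues\\ and Reciprocity Laws on Arithmetic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the algebraic $K$-theory of the Calkin algebra of a $p$-adic field $k$ is the continuous $K$-theory of $k$, shifted by one. Every two-dimensional local field of mixed characteristic over $k$ maps canonically to this algebra, and Kato's residue homomorphisms are induced by this ring homomorphism. We deduce a determinant formula for Kato's symbol, and we prove, in the style of Tate, reciprocity laws on arithmetic surfaces for the Quillen $K$-groups of all degrees.
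\end{abstract}

\section{Introduction}

Let $k$ be a field and $F=k((t))$. Multiplication by an element of $F$ preserves $k[[t]]$ up to a finite-dimensional error, so $F$ acts on $F/k[[t]]$ modulo operators of finite rank. Tate \cite{T} recovered the residue of a differential form from this action. He then deduced the residue theorem on a projective curve from the finiteness of coherent cohomology. The same action gives the tame symbol and Weil reciprocity.

On an arithmetic surface, a branch of a vertical curve at a closed point gives a two-dimensional local field $F$ of mixed characteristic, containing a $p$-adic field $k$. The tame symbol is then replaced by Kato's residue homomorphisms \cite{K}
\[
\res_F:K^M_{n+1}(F)\longrightarrow \widehat K_n(k),
\]
whose targets are completed Milnor $K$-groups. They are defined by choosing a subfield $k\{\{T\}\}\subset F$, taking a norm, and extending a sum of tame symbols by continuity. Liu \cite{L} proved three reciprocity laws for the resulting symbol $\{,\}_{F/k}:F^\times\times F^\times\to k^\times$. He suggested that functional analysis on $F$ might lead to an intrinsic theory like Tate's. The purpose of this paper is to give such a theory.

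Let $H$ be the Banach space of null sequences in $k$. Let $C$ be the \emph{Calkin algebra}, the ring of bounded operators on $H$ modulo compact operators. We regard $C$ as an abstract ring and write $K$ for nonconnective algebraic $K$-theory. Let $\OO$ be the valuation ring of $k$ and $\pi$ a uniformizer. Following \cite{KST}, put
\[
\Kc(\OO)=\holim_m K(\OO/\pi^m),\qquad \Kc(k)=K(k)\sqcup_{K(\OO)}\Kc(\OO).
\]

\begin{theorem}\label{A}
For every complete discrete valuation field $k$ there is a canonical equivalence $K(C)\simeq\Kc(k)[1]$. In particular, if $k$ is a finite extension of $\mathbb Q_p$, then
\[
K_1(C)=\mathbb Z,\qquad K_2(C)=k^\times,\qquad K_3(C)=\mu(k).
\]
\end{theorem}

Thus algebraic $K$-theory by itself produces the completion that appears in Kato's definition.

\begin{theorem}\label{B}
Let $F$ be a two-dimensional local field of mixed characteristic, standard or not, containing the $p$-adic field $k$.

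(i) There is a $k$-algebra homomorphism $\tau_F:F\to C$, canonical up to conjugation (Proposition \ref{pol}). It induces index maps
\[
\ind_F:K_{n+1}(F)\longrightarrow \Kc_n(k),\qquad n\ge0 .
\]

(ii) On Milnor $K$-groups, $\ind_F$ is given by $-\res_F$ (Theorem \ref{compare}).

(iii) If $\tau_F(f)$ and $\tau_F(g)$ lift to invertible operators $T_f$ and $T_g$, then
\[
\{f,g\}_{F/k}=\det(T_fT_gT_f^{-1}T_g^{-1}).
\]
A formula of the same kind holds for all $f,g\in F^\times$ (Corollary \ref{det}).
\end{theorem}

Now let $X$ be a normal arithmetic surface, proper and flat over a Dedekind domain $\OO_K$ of characteristic zero with finite residue fields. Let $y$ be a curve through a closed point $x$ lying over the prime $s$, and let $K_{x,y}$ be the associated product of two-dimensional local fields. We obtain maps
\[
\ind_{x,y}:K_{n+1}(K_{x,y})\longrightarrow\Kc_n(K_s).
\]
For vertical $y$ they come from Theorem \ref{B}. For horizontal $y$ they are boundary maps followed by norms.

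\begin{theorem}\label{Cc}
Let $n\geq0$.

(i) Around a point $x$ (Corollary \ref{point}): for $\alpha\in K_{n+1}(K(X))$, the sum $\sum_{y\ni x}\ind_{x,y}(\alpha)$ is finite and equals $0$.

(ii) Along a vertical curve $y$ (Theorem \ref{vertical}): for $\alpha\in K_{n+1}(K(X)_y)$, the sum $\sum_{x\in y}\ind_{x,y}(\alpha)$ converges to $0$.

(iii) Along a horizontal curve $y$ (Proposition \ref{horizontal}): for $\alpha\in K_{n+1}(K(X)_y)$, the sums $\sum_{x\in y\cap X_s}\ind_{x,y}(\alpha)$, as $s$ varies, are the images of a single element of $K_n(K)$.
\end{theorem}

For $n=1$ this gives Liu's laws. For $n\ge3$ the groups $\widehat K_n(K_s)$ vanish, whereas $\Kc_n(K_s)$ has $\mathbb Z_p$-rank $[K_s:\mathbb Q_p]$ when $n$ is odd. Parts (i) and (ii) are proved directly on $X$, with no reduction to $\OO[[T]]$ or to $\mathbb P^1$.

Let us place these results among earlier ones. Anderson and Pablos Romo \cite{APR} gave a determinantal theory of the Contou-Carr\`ere symbol over artinian rings. By P\'al's comparison \cite{P}, this describes Kato's symbol on the units of a standard field. Reciprocity laws in higher dimensions or higher degrees were obtained from Tate objects and localization sequences in \cite{OZ}, \cite{BGW} and \cite{MY}. Sugahara and Weng \cite{SuW} study central extensions and reciprocity laws on arithmetic surfaces by means of adelic cohomology. The determinant in Theorem \ref{B} is the $p$-adic counterpart of Brown's invariant \cite{Br}.

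Theorem \ref{A} is a non-archimedean analogue of the theorem of Suslin and Wodzicki \cite{SW} on compact operators on Hilbert space. Its closest predecessor is Efimov's theorem \cite{E} that continuous $K$-theory is the $K$-theory of the category of nuclear modules, from which it may well be deducible. Our proof is independent of that theory. It applies the controlled algebra of Pedersen and Weibel \cite{PW} to completed suspension rings, which Wagoner \cite{Wa} considered as topological rings. Its main step, Theorem \ref{susp}, holds for an arbitrary tower of surjections of rings.

The results settle the question of an intrinsic construction. They do not reach the deeper finiteness problems for arithmetic surfaces, such as the prediction of Bass and Tate that $K^M_3(K(X))$ is torsion.

Section 2 proves Theorem \ref{A}. Section 3 constructs the index maps. Section 4 treats two-dimensional local rings and compares the index with Kato's residue. Section 5 treats vertical and horizontal curves.

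\section{Continuous $K$-theory and Calkin algebras}

\subsection{Facts from algebraic $K$-theory}

We use the following properties of the nonconnective $K$-theory of additive categories.

\medskip\noindent
(K1) Let $\mathcal A\subset\mathcal U$ be a full additive subcategory. Suppose that every morphism $A\to U$ with $A\in\mathcal A$ factors through a direct summand of $U$ belonging to $\mathcal A$. Let $\mathcal U/\mathcal A$ be the quotient by the morphisms that factor through $\mathcal A$. Then the bounded homotopy categories form a Verdier sequence up to direct summands, and
\[
K(\mathcal A)\to K(\mathcal U)\to K(\mathcal U/\mathcal A)
\]
is a fibre sequence \cite{CP}, \cite{Sch}.

\medskip\noindent
(K2) Call $\mathcal U$ \emph{flasque} if it has an additive endofunctor $S$ with $\mathrm{id}\oplus S\cong S$. Then $K(\mathcal U)=0$. In the situation of (K1), the boundary map is then an equivalence $K(\mathcal U/\mathcal A)\simeq K(\mathcal A)[1]$.

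\medskip\noindent
(K3) $K$ commutes with filtered colimits and with infinite products \cite{Ca}, \cite{KW}.

\medskip\noindent
(K4) Let $R\to R'$ be a ring homomorphism, and let $\pi$ be a central non-zero-divisor in both rings. If $R/\pi^m\cong R'/\pi^m$ for all $m$, then
\[
K(R'[1/\pi])\simeq K(R[1/\pi])\sqcup_{K(R)}K(R').
\]
This is Karoubi's theorem on analytic isomorphisms \cite[V.7]{We}.

\medskip
In each degree we fix the sign of the boundary maps so that, for discrete valuation fields, they extend the Milnor boundary maps used in \cite{L}. The map from Milnor to Quillen $K$-theory of fields commutes with norms.

\subsection{Completed suspension rings}

For a ring $R$, let $\Gamma R$ be the ring of $\NN\times\NN$ matrices with finitely many nonzero entries in each row and each column. We call such matrices \emph{locally finite}. Let $\Sigma R$ be the quotient of $\Gamma R$ by the matrices with finitely many nonzero entries. By (K1) and (K2), $K(\Sigma R)\simeq K(R)[1]$.

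\begin{theorem}\label{susp}
Let $\cdots\to R_2\to R_1\to R_0=0$ be a tower of surjective homomorphisms of rings, not necessarily commutative. Then the natural map
\[
K\bigl(\varprojlim_m\Sigma R_m\bigr)\longrightarrow\holim_mK(\Sigma R_m)\simeq\holim_mK(R_m)[1]
\]
is an equivalence.
\end{theorem}

We begin with a lemma on towers of spectra $X=(X_m)$ with $X_0=0$. Put
\[
P(X)=\colim_r\prod_{j\in\NN}X_{r(j)} .
\]
Here $r$ runs over the nondecreasing unbounded functions $\NN\to\NN$, with a transition map from $r$ to $r'$ whenever $r\geq r'$. This is a filtered colimit. Shifting the index $j$ by one, with $0$ inserted in the first place, gives an endomorphism $\sigma$ of $P(X)$. Let $\Phi(X)$ be the cofibre of $1-\sigma$. Let $X^{(m)}$ be the tower $n\mapsto X_{\min(n,m)}$.

\begin{lemma}\label{tower}
The natural map $\Phi(X)\to\holim_m\Phi(X^{(m)})$ is an equivalence.
\end{lemma}

\pf Both sides are exact in $X$. Moreover $X$ is the fibre of a map from the tower $(\prod_{j\le m}X_j)_m$ to the tower $(\prod_{j<m}X_j)_m$. We may therefore assume that, for each $i$, the tower $A=\pi_iX$ has surjective transition maps.

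We have $\pi_iP(X)=P(A)$. The map $1-\sigma$ on this group is onto. Indeed, given $b_j\in A_{r(j)}$, define $a_j\in A_{r(j)}$ recursively as the sum of $b_j$ and a lift of $a_{j-1}$.

A sequence $(a_j)$ lies in the kernel of $1-\sigma$ exactly when its image in each $A_m$ is eventually constant. It is zero in $P(A)$ exactly when each of these images is eventually zero. So the kernel is $\varprojlim A_m$, and
\[
\pi_{i+1}\Phi(X)=\varprojlim_m\pi_iX_m .
\]
The same computation gives $\pi_{i+1}\Phi(X^{(m)})=\pi_iX_m$. The lemma follows from the Milnor sequence. \epf

\noindent\textit{Proof of Theorem \ref{susp}.}
Put $R=\varprojlim R_m$. Call a matrix over $R$ \emph{null} if its image over each $R_m$ has only finitely many nonzero entries.

\smallskip
\emph{Step 1. The ring $\varprojlim\Sigma R_m$ is the quotient of $\Gamma R$ by its null matrices.}

Only surjectivity needs proof. Represent an element of the limit by matrices $a^{(m)}\in\Gamma R$. Choose $0=N_0<N_1<\cdots$ such that $a^{(m)}_{ij}$ and $a^{(m-1)}_{ij}$ agree in $R_{m-1}$ whenever $\min(i,j)\ge N_m$. Put
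\[
a_{ij}=a^{(m)}_{ij}\qquad\text{for }N_m\le\min(i,j)<N_{m+1}.
\]
Each row or column of $a$ involves only finitely many of the $a^{(m)}$, so $a$ is locally finite. Over $R_m$ it differs from $a^{(m)}$ in only finitely many entries.

\smallskip
\emph{Step 2. Controlled categories.}

Let $Y$ be a countable metric space with finite balls, where infinite distances are allowed. Define an additive category $\mathcal B(Y)$ as follows. Its objects are families $(M_y)_{y\in Y}$ of finitely generated free $R$-modules. Its morphisms are block matrices $(a_{y'y})$, taken modulo null matrices, such that $d(y,y')$ is bounded on the nonzero blocks.

For $Z\subset Y$, the objects supported within a bounded distance of $Z$ form a subcategory equivalent to $\mathcal B(Z)$. It satisfies the hypothesis of (K1). Denote the quotient by $\mathcal B(Y,Z)$.

Let $\mathcal P$ be the category $\mathcal B(Y)$ for the set $Y=\NN$ with all nonzero distances infinite. It is the colimit over $r$ of the products $\prod_j\mathrm{Free}(R_{r(j)})$, where $\mathrm{Free}$ denotes finitely generated free modules. By (K3), $K(\mathcal P)\simeq P(K(R_\bullet))$, compatibly with the shift.

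\smallskip
\emph{Step 3. With the usual metric on $\NN$, there is an equivalence $K(\mathcal B(\NN))\simeq\Phi(K(R_\bullet))$, natural in the tower.}

Let $Z\subset\NN$ be the set of squares. Let $J$ be the disjoint union of the integer intervals $[j^2,(j+1)^2]$, placed at infinite distance from one another. Write $\partial J=Z_l\sqcup Z_r$ for the set of left and right endpoints. The lengths of the intervals tend to infinity, and finite matrices are null. Hence
\[
\mathcal B(Z)=\mathcal B(Z_l)=\mathcal B(Z_r)=\mathcal P,\qquad \mathcal B(\partial J)=\mathcal P\times\mathcal P .
\]

The gluing map $J\to\NN$ induces an equivalence $\mathcal B(J,\partial J)\to\mathcal B(\NN,Z)$. This is because the blocks of a morphism that join different intervals lie within a bounded distance of $Z$. By (K1),
\begin{equation}\label{push}
K(\mathcal B(\NN))\simeq K(\mathcal B(Z))\sqcup_{K(\mathcal B(\partial J))}K(\mathcal B(J)).
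\end{equation}

We claim that $\mathcal B(J,Z_l)$ is flasque. Let $u^t$ move modules and matrices $t$ steps to the left in each interval, discarding whatever leaves the interval. For morphisms $a$ and $b$, the matrix $u^t(ab)-u^t(a)u^t(b)$ is supported within a distance of $Z_l$ that does not depend on $t$. The sum $S=\bigoplus_{t\ge0}u^t$ is finite on each interval. It preserves null matrices and matrices supported near $Z_l$. So $S$ is an endofunctor of $\mathcal B(J,Z_l)$. In this category $u^1\cong\mathrm{id}$, and therefore $S\cong\mathrm{id}\oplus u^1S\cong\mathrm{id}\oplus S$.

It follows that $K(\mathcal B(Z_l))\simeq K(\mathcal B(J))$. Consider the functor $\mathcal B(J)\to\mathcal P$ that takes the direct sum over each interval. It restricts to the identity on both $\mathcal B(Z_l)$ and $\mathcal B(Z_r)$, and so it induces an equivalence on $K$-theory. On the other hand, gluing maps $\mathcal B(Z_l)$ to $\mathcal B(Z)$ by the identity, and $\mathcal B(Z_r)$ to $\mathcal B(Z)$ by the shift. Thus (\ref{push}) is the cofibre of $1-\sigma$ on $K(\mathcal P)$.

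\smallskip
\emph{Step 4. Removing the control.}

Define $\mathcal Q$ like $\mathcal B(\NN)$, but allow all locally finite block matrices. Every object of $\mathcal Q$ is a retract of $(R,R,\dots)$. So $K(\mathcal Q)=K(\varprojlim\Sigma R_m)$ by Step 1.

For a nondecreasing surjection $\rho:\NN\to\NN$, let $\mathcal Q_\rho\subset\mathcal Q$ consist of the morphisms represented by matrices with $|\rho(i)-\rho(j)|$ bounded on the nonzero blocks. Summing over the fibres of $\rho$ gives an equivalence $\mathcal Q_\rho\simeq\mathcal B(\NN)$. Any subset of $\NN\times\NN$ with finite rows and columns is contained in $\{(i,j):|\rho(i)-\rho(j)|\le1\}$ for some slowly growing $\rho$. Hence $\mathcal Q$ is the directed union of the $\mathcal Q_\rho$.

For a tower that is eventually equal to $R_m$, both $\mathcal Q_\rho$ and $\mathcal Q$ are quotients of flasque categories by their finitely supported objects. Their $K$-theories are therefore compatibly identified with $K(R_m)[1]$.

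By Step 3 and Lemma \ref{tower}, the map $K(\mathcal Q_\rho)\to\holim_mK(R_m)[1]$ is an equivalence for every $\rho$. Taking the colimit over $\rho$ proves the theorem. \epf

\subsection{The Calkin algebra}

Let $k$ be a complete discrete valuation field. We use the basic theory of Banach spaces over $k$ from \cite{Se}. Closed subspaces are complemented, and every Banach space of countable type is finite-dimensional or isomorphic to $H$. An operator that maps one unit ball into another is compact if and only if its image modulo each $\pi^m$ is finitely generated.

Let $H_0$ be the unit ball of $H$. Put
\begin{align*}
C_\OO&=\End_\OO(H_0)/\{\text{compact operators}\},\\
D_\OO&=\End_\OO(\OO^{(\NN)})/\{\text{operators of finite rank}\},
\end{align*}
so that $C=C_\OO[1/\pi]$, and put $D=D_\OO[1/\pi]$. Completion gives a homomorphism $D_\OO\to C_\OO$. Both rings are $\pi$-torsion-free. Modulo $\pi^m$ both become the ring $C_m$ of endomorphisms of $H_0/\pi^m$ modulo those with finitely generated image.

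Countable direct sums make the categories of countably generated free modules flasque. So (K1) and (K2) give compatible equivalences
\begin{equation}\label{deloop}
K(D_\OO)\simeq K(\OO)[1],\quad K(D)\simeq K(k)[1],\quad K(C_m)\simeq K(\OO/\pi^m)[1].
\end{equation}

The next lemma is an integral form of Mackey's construction of dual bases.

\begin{lemma}\label{basis}
For any countable set $\mathcal S\subset\End_\OO(H_0)$, there is an orthonormal basis of $H_0$ in which every $a\in\mathcal S$ has a locally finite matrix.
\end{lemma}

\pf Suppose that $e_1,\dots,e_n\in H_0$ and $f_1,\dots,f_n\in\mathrm{Hom}_\OO(H_0,\OO)$ satisfy $f_i(e_j)=\delta_{ij}$. Let $v\in H_0$. If $v-\sum f_i(v)e_i$ is nonzero, divide it by a power of $\pi$ to get a primitive vector $e_{n+1}$. Choose $f$ with $f(e_{n+1})=1$, and put $f_{n+1}=f-\sum_{i\le n}f(e_i)f_i$. The enlarged system is again biorthogonal, and $v$ lies in the $\OO$-span of the $e_i$. Symmetrically, we can enlarge the system so that a given functional lies in the $\OO$-span of the $f_i$.

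Apply these steps in a sequence that treats every standard basis vector, every vector $ae_j$ and every functional $f_j\circ a$, for $a\in\mathcal S$ and $j\geq1$. The resulting $e_i$ reduce to a basis of $H_0/\pi$. So they form an orthonormal basis, with coordinates $f_i$. By construction, every column and every row of each $a\in\mathcal S$ is finite. \epf

\noindent\textit{Proof of Theorem \ref{A}.}
Put $Q=\varprojlim\Sigma(\OO/\pi^m)$. A locally finite matrix over $\OO$ is compact if and only if it is null. By Step 1 above, each orthonormal basis $e$ therefore gives an embedding $j_e:Q\to C_\OO$. The induced maps $\Sigma(\OO/\pi^m)\to C_m$ are equivalences on $K$-theory, since they commute with the boundary maps to $K(\OO/\pi^m)[1]$. By Theorem \ref{susp}, the composite
\[
K(Q)\xrightarrow{\ j_e\ }K(C_\OO)\xrightarrow{\ \theta\ }\holim_mK(C_m)
\]
is an equivalence for every $e$. In particular $\theta$ is onto on homotopy groups.

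Every class in $K_i(C_\OO)$ comes from a finitely generated subring. By Lemma \ref{basis} it lies in the image of some $j_e$. So $\theta$ is also injective on homotopy groups, and
\begin{equation}\label{integral}
K(C_\OO)\simeq\Kc(\OO)[1].
\end{equation}
Now (K4) for $D_\OO\to C_\OO$, together with (\ref{deloop}), gives $K(C)\simeq\Kc(k)[1]$.

Suppose that $k$ is $p$-adic, with residue field $\bar k$. There is a fibre sequence $K(\bar k)\to\Kc(\OO)\to\Kc(k)$. The groups $K_n(\OO/\pi^m)$ are finite for $n\geq1$, so $\Kc_n(\OO)=\varprojlim K_n(\OO/\pi^m)$. This gives $\Kc_n(k)=K_n(k)$ for $n\le1$. The norm residue symbol identifies $\varprojlim K_2(\OO/\pi^m)$ with $\mu_{p^\infty}(k)$ \cite{DS}. Hence it identifies $\Kc_2(k)$ with $\mu(k)$. \epf

\section{Index maps on two-dimensional local fields}

From now on $k$ is a finite extension of $\mathbb Q_p$. Let $W_m\subset\Kc_n(k)$ be the image of the kernel of $\Kc_n(\OO)\to K_n(\OO/\pi^m)$. These subgroups define a complete Hausdorff topology. Indeed they vanish for $n=0$, while for $n\ge1$ the group $\Kc_n(\OO)$ is profinite and maps to $\Kc_n(k)$ with finite kernel.

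\subsection{Fredholm modules}

Let $\mathrm{Ban}$ be the category of Banach spaces of countable type over $k$. It is flasque, by means of completed countable direct sums. Let $\mathrm{Fin}$ be the subcategory of finite-dimensional spaces, and let $\mathcal C$ be the quotient of $\mathrm{Ban}$ by the compact operators. Then $K(\mathcal C)=K(C)$.

The homomorphism $D\to C$ factors through $\mathrm{Ban}/\mathrm{Fin}$, compatibly with boundary maps. Therefore
\begin{equation}\label{can}
K(k)[1]\simeq K(\mathrm{Ban}/\mathrm{Fin})\longrightarrow K(\mathcal C)\simeq\Kc(k)[1]
\end{equation}
is the canonical map.

A \emph{Fredholm module} over a $k$-algebra $A$ consists of a Banach space $V$, on which $A$ acts by bounded operators, and a closed subspace $V^+$. We require that $V/V^+$ be of countable type, and that the map $V^+\to V/V^+$ induced by each $a\in A$ be compact.

Let $q:V\to V/V^+$ be the projection and $i$ a bounded section of $q$. The \emph{Toeplitz operator} $qai$ is independent of $i$ modulo compact operators. Moreover
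\[
qabi-(qai)(qbi)=qa(1-iq)bi
\]
is compact. So we get a ring homomorphism $\tau:A\to\End_{\mathcal C}(V/V^+)$. By Theorem \ref{A} it induces \emph{index maps}
\[
\ind_{(V,V^+)}:K_{n+1}(A)\longrightarrow\Kc_n(k).
\]
They have the following properties, which parallel those of Tate's residue.

\medskip\noindent
(T1) The index is additive in direct sums of Fredholm modules.

\medskip\noindent
(T2) Call two closed subspaces $V^+$ and $V'^+$ \emph{commensurable} if $V^+\to V/V'^+$ and $V'^+\to V/V^+$ are compact. Then the identity of $V$ induces an $A$-equivariant isomorphism $V/V^+\cong V/V'^+$ in $\mathcal C$. So the two indices agree.

\medskip\noindent
(T3) If a subalgebra $A'$ preserves $V^+$, then the index vanishes on the image of $K_{n+1}(A')$. Indeed $\tau|_{A'}$ lifts to the flasque category $\mathrm{Ban}$.

\medskip\noindent
(T4) Suppose that an $\OO$-subalgebra $A_0$ preserves the unit ball $V_0$ of $V$. Let $\alpha\in K_{n+1}(A_0)$. Suppose that the reduction of $\alpha$ modulo $\pi^m$ comes from a subring of $A_0/\pi^m$ that preserves $(V_0\cap V^+)/\pi^m$. Then the index of $\alpha$ lies in $W_m$.

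To see this, note that by (\ref{integral}) the index of $\alpha$ comes from $\Kc_n(\OO)$. Its image in $K_n(\OO/\pi^m)$ is computed by the homomorphism $A_0/\pi^m\to C_m$. On the given subring this homomorphism lifts to a flasque category.

\subsection{The canonical polarization}

Let $F\supset k$ be a two-dimensional local field of mixed characteristic. Its residue field $\overline F$ is a local field of characteristic $p$. By the structure theorem, $F$ is a finite extension of a field $L\cong k\{\{T\}\}$; see \cite[\S3.2]{L}. We have $\OO_L/\pi^m=(\OO/\pi^m)((T))$. We view $F$ as a Banach space with unit ball $\OO_F$.

An \emph{order} in the artinian ring $\OO_F/\pi^m$ is a Noetherian $\OO$-subalgebra $R$ with two properties: its total ring of fractions is $\OO_F/\pi^m$, and its image $\bar R$ in $\overline F$ is a subring of finite index in $\OO_{\overline F}$. Let $t\in R$ have nonzero image of positive valuation in $\overline F$. Then $R/t$ is finite. The ring $R[1/t]$ is artinian, and hence equals $\OO_F/\pi^m$.

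\begin{lemma}\label{orders}
For any two orders $R$ and $R'$, the subgroup $R\cap R'$ has finite index in both.
\end{lemma}

\pf The maximal ideal $\mathfrak n$ of $\OO_F/\pi^m$ is nilpotent and contains $p$. So for $N$ large, $x^{p^N}$ depends only on the image $\bar x\in\overline F$. Let $S$ be the subring generated by the elements $x^{p^N}$ with $\bar x\in\bar R\cap\bar R'$. Then $S\subset R\cap R'$.

The image $\bar S$ has finite index in $\OO_{\overline F}^{\,p^N}$, so $\bar R$ is a finite $\bar S$-module. Filtering $R$ by the powers of $\mathfrak n\cap R$ shows that $R$ is a finite $S$-module. Choose $t\in S$ with nonzero image of positive valuation. Since $R\subset R'[1/t]$, we get $t^cR\subset R'$ for some $c$, and $R/t^c$ is finite. The same holds with $R$ and $R'$ exchanged. \epf

A \emph{polarization} of $F$ is a closed subspace $F^+$ such that, for every $m$, the image of $\OO_F\cap F^+$ in $\OO_F/\pi^m$ is commensurable with an order. This definition involves no choice of parameter.

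\begin{prop}\label{pol}
(i) Polarizations exist, any two are commensurable, and $(F,F^+)$ is a Fredholm module over $F$. Hence there is a homomorphism $\tau_F:F\to C$, canonical up to conjugation, and there are canonical index maps $\ind_F$.

(ii) For a finite extension $F'/F$ we have $\ind_{F'}=\ind_F\circ N_{F'/F}$.
\end{prop}

\pf (i) Let $b_1,\dots,b_d$ be a basis of $\OO_F$ over $\OO_L$. Put $F^+=\bigoplus_j\OO[[T]][1/\pi]\,b_j$. This is a closed subspace, and $F/F^+\cong H$. For $N$ large, the elements $T^Nb_j$ of $\OO_F/\pi^m$ are integral over $(\OO/\pi^m)[[T]]$. Over that ring they generate an order commensurable with $\bigoplus_j(\OO/\pi^m)[[T]]\,b_j$. So $F^+$ is a polarization.

If $F'^+$ is another polarization, then by Lemma \ref{orders} the map $\OO_F\cap F^+\to\OO_F/(\OO_F\cap F'^+)$ has finite image modulo each $\pi^m$. It is therefore compact. Likewise, for $f\in\OO_F$ and an order $R$, the group $(fR+R)/R$ is finite. So $(F,F^+)$ is a Fredholm module. The last assertion follows from (T2).

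(ii) A basis of $\OO_{F'}$ over $\OO_F$ identifies $F'$ with $F^r$. By the construction in (i), $(F^+)^r$ is then a polarization of $F'$. So $\tau_{F'}$ is the regular representation $F'\to M_r(F)$ followed by $\tau_F$. The regular representation induces the norm. \epf

If instead $F\supset k$ is a two-dimensional local field of equal characteristic, then $\overline F$ is a finite extension of $k$. In that case we define $\ind_F$ as the composite
\[
K_{n+1}(F)\xrightarrow{\ \partial\ }K_n(\overline F)\xrightarrow{\ N\ }K_n(k)\longrightarrow\Kc_n(k).
\]

\section{Reciprocity for two-dimensional local rings}

\subsection{Complete normal rings}

Let $A$ be a two-dimensional normal complete local ring with finite residue field, equipped with a flat local homomorphism $\OO\to A$. Let $E$ be its fraction field. For a height one prime $y$, let $E_y$ be the completion of $E$ at $y$. Call $y$ vertical if $\pi\in y$, and horizontal otherwise.

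\begin{theorem}\label{local}
Let $\alpha\in K_{n+1}(E)$. Then $\ind_{E_y}(\alpha)=0$ for almost all $y$, and
\[
\sum_{\mathrm{ht}(y)=1}\ind_{E_y}(\alpha)=0\quad\text{in }\Kc_n(k).
\]
\end{theorem}

\pf Let $V$ be the product of the fields $E_y$ for $y$ vertical. Put $B=A[1/\pi]$. This is a Dedekind domain, and its residue fields $k(y)$ are finite over $k$.

Since $A$ is normal, $A/\pi^m$ has no embedded primes. It therefore injects into its total ring of fractions $\prod_y\OO_{E_y}/\pi^m$. Its projections to the factors are orders, and it has finite index in their product. So $B$ is a closed subspace of $V$ commensurable with $\prod_yE_y^+$. By (T1) and (T2),
\[
\sum_{y\text{ vertical}}\ind_{E_y}=\ind_{(V,B)} .
\]

The ring $B$ acts on the Banach space $V/B$. Each nonzero $b\in B$ acts surjectively, with finite-dimensional kernel $b^{-1}B/B$. So $b$ is invertible in $\mathrm{Ban}/\mathrm{Fin}$. The action of $B$ thus extends to an action of $E$ on $V/B$ in $\mathrm{Ban}/\mathrm{Fin}$, and this action lifts $\tau$. Hence the functor $M\mapsto M\otimes_BV/B$ gives a map of fibre sequences
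\[
\begin{array}{ccccc}
K(\mathrm{Perf}_{\mathrm{tors}}B)&\longrightarrow&K(B)&\longrightarrow&K(E)\\
\downarrow&&\downarrow&&\downarrow\\
K(k)&\longrightarrow&K(\mathrm{Ban})&\longrightarrow&K(\mathrm{Ban}/\mathrm{Fin}).
\end{array}
\]

Let $M$ be a perfect complex over $B$ with torsion homology. Then $M\otimes_BV$ is acyclic, because $V$ is an $E$-module. So $M\otimes_BV/B$ is naturally quasi-isomorphic to $M[1]$ as a complex of $k$-vector spaces. By d\'evissage, the left vertical arrow is therefore
\[
-\sum_yN_{k(y)/k}:\bigoplus_{y\text{ horizontal}}K(k(y))\longrightarrow K(k).
\]
Comparing boundary maps and using (\ref{can}), we obtain
\[
\ind_{(V,B)}(\alpha)=-\sum_{y\text{ horizontal}}\ind_{E_y}(\alpha),
\]
and the sum is finite. \epf

\subsection{Comparison with Kato's residue}

For a discrete valuation field $N$, let $U^mK^M_*(N)$ be the ideal generated by the units congruent to $1$ modulo the $m$th power of the maximal ideal. Put $\widehat K_n(N)=\varprojlim_m K^M_n(N)/U^mK^M_n(N)$.

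Let $M$ be the fraction field of $\OO[[T]]$, so that $L=k\{\{T\}\}$ is its completion at $\pi$. Kato \cite{K} proved that the map
\[
\res_M=\sum_{y\text{ horizontal}}N_{k(y)/k}\circ\partial_y:K^M_{n+1}(M)\longrightarrow K^M_n(k)
\]
preserves the filtrations $U^m$. Since $K^M_{n+1}(M)/U^m\cong K^M_{n+1}(L)/U^m$, it extends to a map $\res_L:K^M_{n+1}(L)\to\widehat K_n(k)$. For $F$ finite over $L$ one puts $\res_F=\res_L\circ N_{F/L}$. Liu's symbol is $\{f,g\}_{F/k}=\res_F(\{f,g\})^{-1}$; see \cite[\S3]{L}.

\begin{lemma}\label{cont}
Let $N$ be $k$ or $L$. The image of $U^{m+1}K^M_r(N)$ in $K_r(N)$ is contained in the image of the kernel of $K_r(\OO_N)\to K_r(\OO_N/\pi^m)$.
\end{lemma}

\pf The group $U^{m+1}K^M_r(N)$ is generated by symbols $\{1-\pi^{m+1}a,b_2,\dots,b_r\}$ with $a\in\OO_N$, in which the $b_j$ are units except that $b_2$ may be $\pi$. If all the $b_j$ are units, the claim is clear. Otherwise, note that $\{1-\pi^{m+1}a,\pi\}$ is, up to sign, the image of the Dennis--Stein symbol $\langle\pi^ma,\pi\rangle\in K_2(\OO_N)$. That symbol vanishes modulo $\pi^m$. \epf

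In particular there is a natural map $\iota:\widehat K_n(k)\to\Kc_n(k)$. For $n=0,1,2$ it is an isomorphism, both sides being $\mathbb Z$, $k^\times$ and $\mu(k)$ respectively.

\begin{theorem}\label{compare}
For every two-dimensional local field $F\supset k$ of mixed characteristic, $\ind_F=-\iota\circ\res_F$ on $K^M_{n+1}(F)$.
\end{theorem}

\pf By Proposition \ref{pol}(ii) we may assume $F=L$. Theorem \ref{local} for $A=\OO[[T]]$ shows that $\ind_L+\iota\circ\res_L$ vanishes on the image of $K^M_{n+1}(M)$. By Lemma \ref{cont}, (T4) and Kato's theorem, it maps $U^{m+1}K^M_{n+1}(L)$ into $W_m$. For each $m$, these two subgroups generate $K^M_{n+1}(L)$. So all its values lie in $\bigcap_mW_m=0$. \epf

Recall from \cite{Se} that the Fredholm determinant $\det(1+c)$ is defined for every compact operator $c$. It is multiplicative and invariant under conjugation.

\begin{cor}\label{det}
Let $f,g\in F^\times$. Let $G_f$ and $G_g$ be invertible operators on $(F/F^+)^3$ that lift $\tau_F(\mathrm{diag}(f,f^{-1},1))$ and $\tau_F(\mathrm{diag}(g,1,g^{-1}))$. Such lifts exist, and
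\[
\{f,g\}_{F/k}=\det(G_fG_gG_f^{-1}G_g^{-1}).
\]
If $\tau_F(f)$ and $\tau_F(g)$ have invertible lifts $T_f$ and $T_g$, this equals $\det(T_fT_gT_f^{-1}T_g^{-1})$.
\end{cor}

\pf The two diagonal matrices are products of elementary matrices, so they lift. Take the preimage of the elementary group $E(C)$ in $GL(\End H)$, and divide it by the group of operators $1+c$, with $c$ compact, of determinant one. The result is a central extension of $E(C)$ by $k^\times$. It defines a homomorphism $\delta:K_2(C)\to k^\times$. By the definition of the Steinberg symbol, the determinant in the statement is $\delta(\{\tau_F(f),\tau_F(g)\})$.

On $K_2(D)$ the map $\delta$ is, up to sign, the boundary map to $K_1(k)$. By Theorem \ref{A}, $K_2(D)\to K_2(C)$ is bijective. So $\delta$ is the identification $K_2(C)=k^\times$ or its inverse. By Theorem \ref{compare}, the formula therefore holds up to an exponent $\pm1$ that is independent of $F$, $f$ and $g$. Taking diagonal lifts gives the last assertion.

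To find the exponent, take $F=L$, $f=1-aT^{-1}$ and $g=1-bT$, with $a,b\in\pi\OO$. The definition of $\res_M$ gives $\{f,g\}_{L/k}=1-ab$. The space $L/L^+$ has basis $T^{-1},T^{-2},\dots$. Let $S$ and $S'$ be the operators induced by $T^{-1}$ and $T$, and let $P$ be the projection to the first basis vector. Then $S'S=1$ and $SS'=1-P$. For $T_f=1-aS$ and $T_g=1-bS'$ we get
\[
T_fT_gT_f^{-1}T_g^{-1}=1-ab\,PT_f^{-1}T_g^{-1}.
\]
The operator $PT_f^{-1}T_g^{-1}$ has rank one and trace one. So the determinant is $1-ab$, and the exponent is $+1$. \epf

This completes the proof of Theorem \ref{B}.

\subsection{Reciprocity around a point}

Let $\OO_K$ be a Dedekind domain of characteristic zero with finite residue fields. Let $X$ be a normal integral scheme, proper and flat of relative dimension one over $\OO_K$. Let $x$ be a closed point over $s$, and put $k=K_s$. Since $X$ is excellent, $\widehat\OO_{X,x}$ satisfies the hypotheses of Theorem \ref{local}.

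For a curve $y$ through $x$, let $K_{x,y}$ be the product of the completions of $\mathrm{Frac}\,\widehat\OO_{X,x}$ at the formal branches of $y$. Let $\ind_{x,y}$ be the sum of their index maps.

\begin{cor}\label{point}
For $\alpha\in K_{n+1}(K(X))$, almost all terms of $\sum_{y\ni x}\ind_{x,y}(\alpha)$ vanish, and the sum is $0$.
\end{cor}

\pf Suppose that a height one prime of $\widehat\OO_{X,x}$ is not a branch of a curve on $X$. Then it meets $\OO_{X,x}$ in zero. So it is horizontal and its valuation ring contains $K(X)$. Hence its boundary map kills $\alpha$. Now apply Theorem \ref{local}. \epf

\section{Reciprocity along curves on arithmetic surfaces}

We keep the notation of Section 4.3. For a curve $y\subset X$, let $K(X)_y$ be the completion of $K(X)$ at $y$.

\subsection{Vertical curves}

Let $y$ be an irreducible component of the fibre $X_s$. Put $k=K_s$ and $E=K(X)_y$. The ring $\OO_E/\pi$ is countable, so $E$ is itself a Banach space of countable type.

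Let $\Delta$ be a nonempty finite set of closed points of $y$, containing the points where $y$ meets the other components of $X_s$. Then $U=y\setminus\Delta$ is affine and open in $X_s$. Put
\[
A_U=\varprojlim_m\Gamma(U,\OO_X/\pi^m),\qquad B_U=A_U[1/\pi].
\]
Since $X$ is normal, $A_U/\pi^m$ is a one-dimensional ring without embedded primes. Its total ring of fractions is $\OO_E/\pi^m$, and this is the union of the rings $A_U/\pi^m$ as $U$ shrinks. In particular $B_U$ is closed in $E$, with unit ball $A_U$.

For $f\in\OO_E$, the image of $fA_U$ in $(\OO_E/A_U)/\pi^m$ has finite length, and hence is finite. So $(E,B_U)$ is a Fredholm module over $E$.

\begin{lemma}\label{finite}
On $K_{n+1}(E)$ we have
\[
\ind_{(E,B_U)}+\sum_{x\in\Delta}\ind_{x,y}=0 .
\]
\end{lemma}

\pf Put $V=\prod_{x\in\Delta}K_{x,y}$, and let $V^+$ be a product of polarizations. We first show that $B_U\to V/V^+$ is a Fredholm operator.

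Let $Y$ be the schematic closure of $\mathrm{Spec}\,\OO_{X,y}/\pi$ in $X_s$. It is a proper curve over a finite field, without embedded points. The cohomology of $\OO_Y$ is finite, and it is computed by the complex
\[
A_U/\pi\longrightarrow\bigoplus_{x\in\Delta}\mathrm{Frac}(\widehat\OO_{Y,x})/\widehat\OO_{Y,x},
\]
where $\mathrm{Frac}$ denotes the total ring of fractions.

The ring $\mathrm{Frac}(\widehat\OO_{Y,x})$ is the reduction modulo $\pi$ of the unit ball of $K_{x,y}$, and $\widehat\OO_{Y,x}$ has finite index in a product of orders. By Lemma \ref{orders}, the map of unit balls induced by $B_U\to V/V^+$ therefore has finite kernel and cokernel modulo $\pi$. After we discard direct summands of finite rank on both sides, it becomes bijective modulo $\pi$, and hence bijective by completeness. So it is Fredholm.

It follows that the diagonal map
\[
E\longrightarrow E/B_U\oplus V/V^+
\]
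is Fredholm, and so is an isomorphism in $\mathcal C$. It is induced by the $E$-linear diagonal $E\to E\oplus V$. Hence, modulo compact operators, it intertwines multiplication on $E$ with the Toeplitz operators on the right. By (T1), the sum in the lemma is the index of the Fredholm module $(E,0)$. This index vanishes by (T3). \epf

\begin{theorem}\label{vertical}
For $\alpha\in K_{n+1}(K(X)_y)$, the sum $\sum_{x\in y}\ind_{x,y}(\alpha)$ converges unconditionally to $0$ in $\Kc_n(K_s)$.
\end{theorem}

\pf Fix $m$. By Lemma \ref{finite}, it suffices to show that $\ind_{(E,B_U)}(\alpha)\in W_m$ for all sufficiently small $U$.

Let $R$ be the henselization of $\OO_{X,y}$. It is an excellent henselian discrete valuation ring with completion $\OO_E$. By Greenberg's approximation theorem \cite{G}, every finitely generated $R$-subalgebra of $\OO_E$ retracts onto $R$. So $K_n(R)\to K_n(\OO_E)$ is injective. By (K4) we can then write $\alpha=\alpha_0+\alpha_1$, where $\alpha_0$ comes from $K_{n+1}(R[1/\pi])$ and $\alpha_1$ comes from $K_{n+1}(\OO_E)$.

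The union of the rings $A_U$ is henselian along $\pi$, and its quotient by $\pi$ is artinian local. So it is a henselian local ring, and it contains $R$. Thus $\alpha_0$ comes from $K_{n+1}(B_U)$ for all small $U$, and its index is zero by (T3).

Choose a lift of $\alpha_1$ to $K_{n+1}(\OO_E)$. By (K3), its reduction modulo $\pi^m$ comes from $K_{n+1}(A_U/\pi^m)$ for all small $U$. So the index of $\alpha_1$ lies in $W_m$ by (T4). \epf

\subsection{Horizontal curves}

Only fields of equal characteristic occur here, and the argument is that of \cite{L}. Let $y$ be a horizontal curve. Its function field $\kappa$ is a finite extension of $K$.

\begin{prop}\label{horizontal}
Let $\alpha\in K_{n+1}(K(X)_y)$, and put $\beta=N_{\kappa/K}\partial\alpha\in K_n(K)$. For every prime $s$, the sum $\sum_{x\in y\cap X_s}\ind_{x,y}(\alpha)$ is the image of $\beta$ in $\Kc_n(K_s)$.
\end{prop}

\pf The formal branches of $y$ at the points over $s$ correspond to the places $w$ of $\kappa$ above $s$. The field of the branch $w$ has residue field $\kappa_w$. Its ramification index over $K(X)_y$ is one, because the completed local rings of $y$ are reduced. So its boundary map sends $\alpha$ to the image of $\partial\alpha$ in $K_n(\kappa_w)$. The proposition now follows from base change for the norm, since $\kappa\otimes_KK_s=\prod_{w|s}\kappa_w$. \epf

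Suppose that $K$ is a number field, and use the images of $\beta$ to define the terms at the archimedean places. For $n=1$ the resulting idele is principal, so every idele class character is trivial on it. This is Liu's horizontal law. For $n=2$ the terms are the norm residue symbols of $\beta$, and they satisfy Hilbert's reciprocity law.

\end{document}
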